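\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Ph}{\widehat{\mathcal P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\mathrm d}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title{A Short Proof of the Elicitability of Systemic Risk Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
A risk measure is elicitable if its true value is the unique minimiser of an
expected score. Fissler, Hlavinov\'a and Rudloff proved that set-valued
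measures of systemic risk have this property, by mixing elementary scores
built from an oriented identification function. We give a shorter proof of
their theorem in full generality. Each elementary score is simply the negative
or the positive part of the identification function, according to whether the
forecast accepts or rejects a given capital allocation. The true risk measure
always makes the choice with the smaller expected cost. This pointwise
inequality yields consistency, and its equality case yields strict consistency.
\end{abstract}

\section{Introduction}

\subsection{Systemic risk measures}

In the tradition of \citet{Artzner1999}, the risk of a financial position is
the amount of capital that makes it acceptable. For a system of $d$ firms, it
also matters which firms receive the capital. \citet{Chen2013} study scalar
quantities $\rho(\Lambda(Y))$, where the random vector $Y$ collects the gains
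of the firms, $\Lambda$ aggregates them, and $\rho$ is a scalar risk measure.
\citet{Feinstein2017} allocate capital before aggregating, which leads to the
set
\begin{equation}\label{eq:R intro}
R(Y)=\{k\in\R^d\mid \rho(\Lambda(Y+k))\le 0\}.
\end{equation}
A forecast of systemic risk is then a subset of $\R^d$.

\subsection{Elicitability and identifiability}

Forecasts are validated with identification functions, whose expectation
vanishes at the correct value. They are ranked with scoring functions, whose
expectation is smallest there; see \citet{Gneiting2011}. For real-valued
functionals, \citet{Steinwart2014} obtain scores by integrating oriented
identification functions. Scores can also be assembled from binary decision
problems. This idea goes back to \citet{Schervish1989} for probability
forecasts. \citet{Langford2006} use it to reduce quantile regression to
classification, and \citet{Ehm2016} develop it into mixture representations for
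quantiles and expectiles.

\citet{FHR2019}, henceforth FHR, carried the mixture construction over to
\eqref{eq:R intro}. Their main result, Theorem~3.8, provides strictly
consistent scores for $R$. The journal version of their paper is
\citet{FHR2021}; our numbering and our comparison of proofs refer to the arXiv
version only. Related scores are constructed by \citet{FFHR2021} for Vorob'ev
quantiles of random sets and by \citet{Meng2020} for level sets.

\subsection{Contribution and structure of the paper}

The theorems below are those of FHR, and our contribution is a simpler proof of
the main one. Their elementary score compares the forecast with the set $R(y)$
attached to the observation $y$. We observe that $R(y)$ can be eliminated from
the formula. What is left is the loss function of classification with
example-dependent costs \citep{Scott2011}, so the textbook argument for the
optimality of the Bayes classifier \citep[Chapter~2]{Devroye1996} applies. The
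resulting proof needs no auxiliary lemma and no calculation of score
differences. The only result it quotes is Tonelli's theorem.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:main} states
the results and explains the idea, and Section~\ref{sec:discussion} compares
the two arguments. The proofs are in the Appendix.

\section{Notation and terminology}\label{sec:notation}

\subsection{Measures of systemic risk}

Let $\M^d$ be a class of distributions on $\R^d$, and let
$\Lambda\colon\R^d\to\R$ be measurable and non-decreasing in each argument. Let
$\rho$ be a real-valued, law-invariant, monotone and cash-invariant risk
measure. It is defined on the constants and on a class $\M$ of distributions
that contains the law of $\Lambda(Y+k)$ whenever $Y\sim F\in\M^d$ and
$k\in\R^d$. For $Y\sim F$ we write $R(F)$ for the set \eqref{eq:R intro} and
put
\[
R_0(F)=\{k\in\R^d\mid\rho(\Lambda(Y+k))=0\}.
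\]
We abbreviate $R(\delta_y)$ to $R(y)$. The point masses $\delta_y$ need not
belong to $\M^d$.

A set $A\subseteq\R^d$ is an \emph{upper set} if $A+[0,\infty)^d=A$. Let $\Ph$
be the family of Borel upper sets other than $\R^d$, and let $\F$ consist of
its closed members. (The exclusion of $\R^d$ follows FHR and is never used.)
We write $\interior(A)$ and $\partial A$ for interior and boundary, and
$v^\pm=\max(\pm v,0)$. A Borel measure is \emph{strictly positive} if the only
open set of measure zero is the empty set. FHR work with two assumptions.

\begin{ass}\label{ass:meas}
$R(F)\in\Ph$ for every $F\in\M^d$.
\end{ass}

\begin{ass}\label{ass:closed}
$R(F)\in\F$ and $R_0(F)=\partial R(F)$ for every $F\in\M^d$.
\end{ass}

\subsection{Elicitability and identifiability of set-valued functionals}

A bar denotes integration over the observation, as in
$\bar S(A,F)=\int S(A,y)\,\diff F(y)$. As usual, the functions denoted by $V$
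or $V_\rho$ are taken to be jointly Borel measurable, and their expectations
are assumed to exist.

\begin{defn}
Let $\mathcal A$ be a family of sets containing the values of $R$ on $\M^d$. An
exhaustive scoring function $S\colon\mathcal A\times\R^d\to(-\infty,\infty]$ is
\emph{$\M^d$-consistent} for $R$ if
\[
\bar S(R(F),F)\le\bar S(A,F)\qquad\text{for all }A\in\mathcal A,\ F\in\M^d.
\]
It is \emph{strictly} $\M^d$-consistent if, in addition, equality occurs only
for $A=R(F)$. When such a score exists, $R$ is \emph{exhaustively elicitable}.
\end{defn}

\begin{defn}
\begin{enumerate}[(i)]
\item
A function $V_\rho\colon\R\times\R\to\R$ is a \emph{strict $\M$-identification
function} for $\rho$ if, for each $G\in\M$, the zero set of
$\bar V_\rho(\cdot,G)$ is $\{\rho(G)\}$. It is \emph{oriented} if
$\bar V_\rho(x,G)$ always has the sign of $x-\rho(G)$.
\item
A function $V\colon\R^d\times\R^d\to\R$ is a \emph{strict selective
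$\M^d$-identification function} for $R_0$ if, for each $F\in\M^d$, the zero set
of $\bar V(\cdot,F)$ is $R_0(F)$.
\end{enumerate}
\end{defn}

\section{Main results}\label{sec:main}

\subsection{Identifiability}

The first result shows where identification functions for $R_0$ come from. We
include it, with its original proof, for completeness. It is not needed in the
proof of Theorem~\ref{thm:main}.

\begin{thm}[FHR, Theorem 3.1]\label{thm:id}
If $V_\rho$ is a strict $\M$-identification function for $\rho$, then
$V(k,y)=V_\rho(0,\Lambda(y+k))$ is a strict selective $\M^d$-identification
function for $R_0$. If $V_\rho$ is also oriented, then for each $F\in\M^d$ the
function $\bar V(\cdot,F)$ is negative outside $R(F)$, zero on $R_0(F)$, and
positive on $R(F)\setminus R_0(F)$.
\end{thm}

\subsection{Elicitability and mixture representation}

\begin{thm}[FHR, Theorem 3.8]\label{thm:main}
Suppose that $V\colon\R^d\times\R^d\to\R$ satisfies, for every
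$F\in\M^d\cup\{\delta_y\mid y\in\R^d\}$,
\begin{equation}\label{eq:sign}
\bar V(k,F)\ge0\ \text{ if }k\in R(F),\qquad
\bar V(k,F)\le0\ \text{ if }k\notin R(F).
\end{equation}
\begin{enumerate}[(i)]
\item
Under Assumption~\ref{ass:meas}, for each $k\in\R^d$ the elementary score
\begin{equation}\label{eq:elementary}
S_k(A,y)=\big(\one_{R(y)\setminus A}(k)-\one_{A\setminus R(y)}(k)\big)V(k,y),
\qquad A\in\Ph,\ y\in\R^d,
\end{equation}
takes values in $[0,\infty)$ and is $\M^d$-consistent for $R$.
\item
Under Assumption~\ref{ass:meas}, for each $\sigma$-finite non-negative Borel
measure $\pi$ on $\R^d$ the mixture
\[
S_\pi(A,y)=\int_{\R^d}S_k(A,y)\,\pi(\diff k),\qquad A\in\Ph,\ y\in\R^d,
\]
takes values in $[0,\infty]$ and is $\M^d$-consistent for $R$.
\item
Suppose further that Assumption~\ref{ass:closed} holds, that $V$ is a strict
selective $\M^d$-identification function for $R_0$, and that $\pi$ is strictly
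positive. Let $\M_0^d\subseteq\M^d$ be a class on which
$\bar S_\pi(R(F),F)<\infty$. Then $S_\pi$, restricted to $\F\times\R^d$, is
strictly $\M_0^d$-consistent for $R$.
\end{enumerate}
\end{thm}

The proof rests on the identity
\begin{equation}\label{eq:costs}
S_k(A,y)=
\begin{cases}
V^-(k,y), & \text{if }k\in A,\\
V^+(k,y), & \text{if }k\notin A.
\end{cases}
\end{equation}
The forecaster thus pays $V^-$ for accepting the allocation $k$ and $V^+$ for
rejecting it. The expected costs are
\begin{equation}\label{eq:c}
c^\pm(k)=\int V^\pm(k,y)\,\diff F(y),
\qquad\text{with}\qquad c^+(k)-c^-(k)=\bar V(k,F).
\end{equation}
Condition \eqref{eq:sign} says precisely that $R(F)$ makes a cheapest choice at
every $k$. In part (iii), ties occur only on $\partial R(F)$.

\subsubsection{Value at Risk}

As an illustration, let $\rho(X)=-q$, where $q$ is the lower $\alpha$-quantile
of $X$ and $\alpha\in(0,1)$. If $q\ge0$ then $\mathbb P(X<0)\le\alpha$, and if
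$q<0$ then $\mathbb P(X<0)\ge\alpha$. Hence
$V(k,y)=\alpha-\one\{\Lambda(y+k)<0\}$ satisfies \eqref{eq:sign} for every
distribution. By \eqref{eq:costs},
\[
S_\pi(A,y)=(1-\alpha)\,\pi\{k\in A\mid\Lambda(y+k)<0\}
+\alpha\,\pi\{k\notin A\mid\Lambda(y+k)\ge0\}.
\]
The first term measures the accepted allocations that proved insufficient, and
the second the rejected ones that would have sufficed.

\subsubsection{Integrability}

The proof shows that $\bar S_\pi(R(F),F)=\int\min(c^-,c^+)\,\diff\pi$. The
largest class $\M_0^d$ allowed in part (iii) therefore consists of those
$F\in\M^d$ for which the smaller of the two expected costs is $\pi$-integrable.

\subsubsection{The role of upper sets}

The proof of (i) and (ii) works for arbitrary Borel sets. In (iii), the order
on $\R^d$ serves only to ensure that each set is the closure of its interior.
This is the condition on forecasts that \citet{FFHR2021} use for Vorob'ev
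quantiles. Closedness alone would not be enough: if $\pi$ has no atoms, adding
a point to $R(F)$ leaves the score unchanged.

\section{Discussion}\label{sec:discussion}

The argument of FHR is itself elementary, so the gain is one of economy. It
arises in two places.

\medskip\noindent\textbf{Consistency.}
FHR compute differences of expected scores and deduce non-negativity afterwards
from consistency at point masses. For part (iii) they apply Fubini's theorem to
a signed integrand. They also note, in their Section~3.2.3, that $S_k$ differs
from $-\one_A(k)V(k,y)$ by a term not involving $A$. Recognising that term as
$V^+(k,y)$ gives \eqref{eq:costs}, from which non-negativity and joint
measurability can be read off. A single inequality between non-negative
functions, integrated once, then serves for all three parts.

\medskip\noindent\textbf{Strictness.}
FHR first prove their Lemma~A.1, which says that the symmetric difference of
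two distinct closed upper sets has an interior point. Its proof separates
interior from boundary points of a set difference, locates the boundary of that
difference, and finds a suitable ball by contradiction. They then estimate two
integrals separately, one of them after removing $\partial R(F)$. We use instead
the sets $\interior(A)\setminus R(F)$ and $\interior(R(F))\setminus A$. These
are open and avoid $\partial R(F)$ by construction, so they can be treated
together. From the proof of Lemma~A.1 we keep only the observation that an upper
set contains the open orthant above each of its points.

\appendix
\section{Appendix}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Let $Y\sim F\in\M^d$, and let $G$ be the law of $\Lambda(Y+k)$. Then
$\bar V(k,F)=\bar V_\rho(0,G)$. This vanishes exactly when $\rho(G)=0$, and in
the oriented case it has the sign of $-\rho(G)$.
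\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For $F=\delta_y$, condition \eqref{eq:sign} says that
$\one_{R(y)}(k)V(k,y)=V^+(k,y)$. The bracket in \eqref{eq:elementary} equals
$\one_{R(y)}(k)-\one_A(k)$, so $S_k(A,y)=V^+(k,y)-\one_A(k)V(k,y)$. This is
\eqref{eq:costs}, which is finite, non-negative and Borel in $(k,y)$.

Fix $F\in\M^d$ and put $B=R(F)$. By \eqref{eq:costs}, $\bar S_k(A,F)$ equals
$c^-(k)$ if $k\in A$ and $c^+(k)$ otherwise. By \eqref{eq:sign} and
\eqref{eq:c}, $c^-\le c^+$ on $B$ and $c^+\le c^-$ outside $B$. Hence
\begin{equation}\label{eq:min}
\bar S_k(B,F)=\min\big(c^-(k),c^+(k)\big)\le\bar S_k(A,F).
\end{equation}

(ii) Integrate \eqref{eq:min} with respect to $\pi$. By Tonelli's theorem, the
result is $\bar S_\pi(B,F)\le\bar S_\pi(A,F)$.

(iii) Let $A\in\F$ satisfy $\bar S_\pi(A,F)=\bar S_\pi(B,F)<\infty$. Then
\eqref{eq:min} is an equality for $\pi$-almost every $k$. Consider the open sets
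\[
\interior(A)\setminus B\qquad\text{and}\qquad\interior(B)\setminus A.
\]
A point $k$ of either set lies outside $\partial B=R_0(F)$, so
$c^-(k)\ne c^+(k)$ by strict identification. It also belongs to exactly one of
$A$ and $B$, so \eqref{eq:min} is strict at $k$. Both open sets are therefore
$\pi$-null, and hence empty:
\[
\interior(A)\subseteq B\qquad\text{and}\qquad\interior(B)\subseteq A.
\]
A closed upper set is the closure of its interior, because with each point $x$
it contains the open set $x+(0,\infty)^d$, which accumulates at $x$. Taking
closures gives $A\subseteq B\subseteq A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Artzner et~al.(1999)]{Artzner1999}
Artzner, P., Delbaen, F., Eber, J.-M., \& Heath, D. (1999).
Coherent measures of risk. \emph{Mathematical Finance}, 9, 203--228.

\bibitem[Chen et~al.(2013)]{Chen2013}
Chen, C., Iyengar, G., \& Moallemi, C.~C. (2013).
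An axiomatic approach to systemic risk. \emph{Management Science}, 59,
1373--1388.

\bibitem[Devroye et~al.(1996)]{Devroye1996}
Devroye, L., Gy\"orfi, L., \& Lugosi, G. (1996).
\emph{A Probabilistic Theory of Pattern Recognition}. Springer.

\bibitem[Ehm et~al.(2016)]{Ehm2016}
Ehm, W., Gneiting, T., Jordan, A., \& Kr\"uger, F. (2016).
Of quantiles and expectiles: consistent scoring functions, Choquet
representations and forecast rankings.
\emph{Journal of the Royal Statistical Society, Series B}, 78, 505--562.

\bibitem[Feinstein et~al.(2017)]{Feinstein2017}
Feinstein, Z., Rudloff, B., \& Weber, S. (2017).
Measures of systemic risk. \emph{SIAM Journal on Financial Mathematics}, 8,
672--708.

\bibitem[Fissler, Frongillo, Hlavinov\'a and Rudloff(2021)]{FFHR2021}
Fissler, T., Frongillo, R., Hlavinov\'a, J., \& Rudloff, B. (2021).
Forecast evaluation of quantiles, prediction intervals, and other set-valued
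functionals. \emph{Electronic Journal of Statistics}, 15, 1034--1084.

\bibitem[Fissler, Hlavinov\'a and Rudloff(2019)]{FHR2019}
Fissler, T., Hlavinov\'a, J., \& Rudloff, B. (2019).
Elicitability and identifiability of systemic risk measures. arXiv:1907.01306.

\bibitem[Fissler, Hlavinov\'a and Rudloff(2021)]{FHR2021}
Fissler, T., Hlavinov\'a, J., \& Rudloff, B. (2021).
Elicitability and identifiability of set-valued measures of systemic risk.
\emph{Finance and Stochastics}, 25, 133--165.

\bibitem[Gneiting(2011)]{Gneiting2011}
Gneiting, T. (2011). Making and evaluating point forecasts.
\emph{Journal of the American Statistical Association}, 106, 746--762.

\bibitem[Langford et~al.(2006)]{Langford2006}
Langford, J., Oliveira, R., \& Zadrozny, B. (2006).
Predicting conditional quantiles via reduction to classification.
In \emph{Conference on Uncertainty in Artificial Intelligence}.
arXiv:1206.6860.

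\bibitem[Meng et~al.(2020)]{Meng2020}
Meng, X., Taylor, J.~W., Ben Taieb, S., \& Li, S. (2020).
Scores for multivariate distributions and level sets. arXiv:2002.09578.

\bibitem[Schervish(1989)]{Schervish1989}
Schervish, M.~J. (1989). A general method for comparing probability assessors.
\emph{The Annals of Statistics}, 17, 1856--1879.

\bibitem[Scott(2011)]{Scott2011}
Scott, C. (2011). Surrogate losses and regret bounds for cost-sensitive
classification with example-dependent costs.
In \emph{International Conference on Machine Learning}, 153--160.

\bibitem[Steinwart et~al.(2014)]{Steinwart2014}
Steinwart, I., Pasin, C., Williamson, R.~C., \& Zhang, S. (2014).
Elicitation and identification of properties.
\emph{JMLR Workshop and Conference Proceedings}, 35, 1--45.

\end{thebibliography}

\end{document}
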